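\documentclass[aps,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Wick}{\mathrm{Wick}}

\begin{document}

\title{Exact occupation numbers and temperature of a single eigenstate of randomly interacting bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ bosons on $M$ levels with a random two-body interaction, for large $M$ at fixed filling, when the interaction and the mean field contribute comparably to the width of the spectrum. Without assuming anything about the structure of the eigenstates, we prove that all but a vanishing fraction of those in a narrow energy window have thermal occupation numbers, level by level. This holds at any coupling in an extensive range of energies around the center of the spectrum, and at any energy density inside the unperturbed band if the coupling is weak enough. The Bose-Einstein distribution is exact as a function of the energy carried away by a particle. As a function of the single-particle energy it is not: the distribution with a ``dressed'' energy is correct through third order in the inverse temperature and fails at fourth order. We compute this error and the first corrections to the known energy and temperature shifts.
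\end{abstract}

\maketitle

\section{Introduction}

Thermalization of an isolated quantum system is usually explained by the hypothesis that its individual eigenstates are already thermal \cite{eth,review}. For particles moving in a mean field, the basic test of this hypothesis is the occupation number distribution (OND). Without interaction, the occupation numbers of an eigenstate are integers. Only the interaction can turn them into a smooth function of the single-particle energy.

Borgonovi, Mattiotti and Izrailev \cite{bmi} examined this question for bosons with a two-body random interaction (TBRI). For six particles on eleven levels, they found that the OND of a chaotic eigenstate follows a Bose-Einstein distribution (BED), provided the eigenvalue is replaced by the dressed energy of Ref.~\cite{fi}. Assuming Gaussian shapes for the eigenstates and for the density of states, they estimated the resulting shifts of energy and temperature. Other work on bosonic ensembles compares definitions of temperature numerically \cite{chavda}, or treats interactions of growing rank \cite{tall}.

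The available proofs of eigenstate thermalization concern other situations. They cover full random matrices \cite{ces}, spatial averages in translation-invariant systems \cite{weak}, and free or infinitesimally perturbed fermions observed in a random basis \cite{free}. The last two mechanisms need no interaction, so they cannot explain a smooth OND.

The closest rigorous results are for the fermionic Sachdev-Ye-Kitaev (SYK) model. Its free energy has been determined at high temperature \cite{gpsz} and then, through the Schwinger-Dyson equations, at all temperatures \cite{he}. There are also results on its thermal expectation values \cite{sz} and on delocalization \cite{bc}, while thermalization of its eigenstates has been tested numerically \cite{sonner}. We know of no proof that a two-body interaction makes the occupation of a single mean-field level thermal in individual eigenstates.

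Below we give such a proof for the model of Ref.~\cite{bmi} and find the exact limiting OND. This shows in which sense the BED is exact, how accurate the dressed BED is, and how the estimates of Ref.~\cite{bmi} must be corrected away from the center of the spectrum.

\section{The model and its limiting equations}

The Hamiltonian of $N$ bosons on $M$ levels is
\begin{equation}
H=H_0+\hat V=\sum_s\epsilon_s a_s^\dag a_s+\sum_{ijkl}V_{ijkl}\,a_i^\dag a_j^\dag a_ka_l,
\qquad V_{ijkl}=\frac{V}{\sqrt2}\,(\xi_{ijkl}+\xi_{lkji}),
\end{equation}
where the $\xi$'s are independent real standard Gaussian variables. The average over them is denoted by $\E$. We let $M\to\infty$ with
\begin{equation}
\nu_M=N/M\to\nu>0,\qquad J^2=2MV^2\ \text{fixed}.
\end{equation}
The levels have unit mean spacing: the numbers $x_s=\epsilon_s/M$ lie in $[0,1]$ and become uniformly distributed there. Both equidistant levels and typical samples of random levels are allowed.

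To leading order, $H_0$ and $\hat V$ contribute $M^3\chi/12$ and $M^3J^2\chi^2/2$ to the variance of the density of states, where $\chi=\nu(1+\nu)$. The ratio of the second to the first is
\begin{equation}
r=6\chi J^2 .
\end{equation}
The center of the spectrum is $E_c\simeq M^2\nu/2$.

An eigenstate $|\alpha\rangle$ with energy $E^\alpha$ has the dressed energy $\langle\alpha|H_0|\alpha\rangle=E^\alpha+\Delta_\alpha$. Let $T$ and $T^{dres}=T+\Delta T$ be the temperatures of the ideal gas of $N$ bosons at the energies $E^\alpha$ and $E^\alpha+\Delta_\alpha$. The estimates of Ref.~\cite{bmi} are
\begin{equation}
\frac{\Delta_\alpha}{E_c-E^\alpha}=\frac{r}{1+r},\qquad \frac{\Delta T}{T}=r .
\label{old}
\end{equation}
Our scaling is thus the one in which the temperature shift is finite and nonzero.

Write $h=H/M$, and let $b$ be the inverse temperature conjugate to $h$. For a fugacity $z$, and for $\tau,\tau'\in[0,1]$, put
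\begin{equation}
n_B(\omega)=\frac1{z^{-1}e^{b\omega}-1},\qquad
g_x(\tau,\tau')=e^{-x[\gamma(\tau)-\gamma(\tau')]}\,[\theta(\tau-\tau')+n_B(x)].
\label{g}
\end{equation}
Here $\theta$ is the step function and, for now, $\gamma(\tau)=b\tau$. The limit is described by the following equations for $G_x$ and $z$:
\begin{equation}
\begin{split}
G_x(\tau,\tau')&=g_x(\tau,\tau')+J^2\!\iint\! d\gamma(u)\,d\gamma(u')\,
g_x(\tau,u)\,\bar G(u,u')^2\,\bar G(u',u)\,G_x(u',\tau'),\\
\bar G&=\int_0^1G_x\,dx,\qquad \bar G(0,0^+)=\nu .
\end{split}
\label{sd}
\end{equation}
Equations with this cubic self-energy go back to Sachdev and Ye, and their bosonic and band versions are familiar \cite{sy}. What has to be proved is that they describe individual eigenstates.

Fix any $B>0$ and set
\begin{equation}
b_*=\min\{B,\sqrt\eta/J\},
\end{equation}
where $\eta>0$ is a small constant that depends only on $\nu$ and $B$. For $|b|\le b_*$, Eqs.~(\ref{sd}) have a unique solution close to the free one (Appendix A). It defines
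\begin{equation}
n(x)=G_x(0,0^+),\qquad
d(b)=\frac{bJ^2}{2}\int_0^1\bar G(\tau,0)^2\,\bar G(0,\tau)^2\,d\tau,\qquad
e(b)=\int_0^1x\,n(x)\,dx-d(b).
\label{defs}
\end{equation}
The function $e(b)$ is strictly decreasing, with $e(0)=\nu/2$. The solution also defines a spectral function $A_x(\omega)$ with unit integral (Appendix B), for which
\begin{equation}
n(x)=\int A_x(\omega)\,n_B(\omega)\,d\omega .
\label{fold}
\end{equation}

\section{The Bose-Einstein distribution in a single eigenstate}

Let $|b|<b_*$, and choose energies $E$ with $E/M^2\to e(b)$. Let $\mathcal W$ be the set of eigenstates with $|E^\alpha-E|\le\ell M$, where $\ell$ is a sufficiently large constant. This window is much narrower than the density of states, whose width is of order $M^{3/2}$.

We also resolve the occupation numbers in energy. For a continuous $f\ge0$ and a bounded continuous $\varphi$, define the removal and addition strengths
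\begin{equation}
\begin{split}
R^-_\alpha&=\frac1M\sum_{s,\alpha'}f(x_s)\,|\langle\alpha'|a_s|\alpha\rangle|^2\,
\varphi\Big(\frac{E^\alpha-E^{\alpha'}}{M}\Big),\\
R^+_\alpha&=\frac1M\sum_{s,\alpha'}f(x_s)\,|\langle\alpha'|a_s^\dag|\alpha\rangle|^2\,
\varphi\Big(\frac{E^{\alpha'}-E^{\alpha}}{M}\Big),
\end{split}
\end{equation}
where $\alpha'$ runs over the eigenstates with $N-1$ and $N+1$ particles, respectively.

\medskip
\noindent{\bf Theorem 1.} {\it Let $J>0$. Fix $\delta>0$, an integer $p\ge1$, and $f,\varphi$. The expected fraction of eigenstates in $\mathcal W$ that violate any of the following inequalities is $O(M^{-1/2})$:
\begin{gather}
\frac1M\sum_s\Big(\langle\alpha|a_s^{\dag p}a_s^p|\alpha\rangle-p!\,n(x_s)^p\Big)^2\le\delta,
\label{t1}\\
\Big|R^-_\alpha-\iint f\varphi\,A_x\,n_B\,d\omega\,dx\Big|\le\delta,\qquad
\Big|R^+_\alpha-\iint f\varphi\,A_x\,(1+n_B)\,d\omega\,dx\Big|\le\delta,
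\label{t2}\\
|\Delta_\alpha/M^2-d(b)|\le\delta .
\label{t3}
\end{gather}
Moreover, for any prescribed level $s=s(M)$, the expected fraction of eigenstates in $\mathcal W$ with $|\langle\alpha|a_s^{\dag p}a_s^p|\alpha\rangle-p!\,n(x_s)^p|>\delta$ tends to zero.}
\medskip

For $p=1$, Eq.~(\ref{t1}) says that the OND of one eigenstate, in one realization of the interaction, is the smooth function $n(x)$. The deviations are squared before they are summed, so no smoothing over levels is involved. The condition $J>0$ is essential: for $b\ne0$, integer occupation numbers violate (\ref{t1}) once $\delta$ is small. The higher values of $p$ give the factorial moments of a geometric distribution, as for a thermal mode.

Equation (\ref{t2}) assigns a temperature to the eigenstate. Its removal and addition strengths have the ratio $ze^{-b\omega}$, from which both $b$ and $z$ can be read off. We show below that this temperature, $M/b$, is the thermodynamic one.

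For every $J$ the theorem covers an interval of $E/M^2$ around the center. As $J\to0$, $e(b)$ tends to the energy of the ideal gas, which takes every value in $(0,\nu)$. Since $B$ is arbitrary, each energy density inside the unperturbed band is covered for all sufficiently small $J>0$.

We now compare $n(x)$ with the dressed BED $n^{dres}(x)$. This is the BED with the same values of $\int n\,dx$ and $\int xn\,dx$. Its inverse temperature is $b^{dres}=M/T^{dres}$.

\medskip
\noindent{\bf Theorem 2.} {\it For $|b|<b_*$ one has $\max_x|n(x)-n^{dres}(x)|\le CJ^2b^4$, where $C$ depends only on $\nu$ and $B$. At fixed $J>0$ and $b\to0$, the limiting values for the eigenstates of Theorem 1 satisfy
\begin{align}
n(x)-n^{dres}(x)&=\frac{(1+2\nu)\chi r}{144}\,b^4\Big[\Big(x-\frac12\Big)^2-\frac1{12}\Big]+O(b^5),
\label{c1}\\
b^{dres}&=b-\frac{r}{36}\,b^3+O(b^5),
\label{c2}\\
\frac{\Delta_\alpha}{E_c-E^\alpha}&=\frac r{1+r}\Big[1+\Big(\frac{1+\chi}{60(1+r)}-\frac1{36}\Big)b^2+O(b^4)\Big],
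\label{c3}\\
\frac{\Delta T}{T}&=r\Big[1+\Big(\frac{(1+\chi)(3+3r+r^2)}{60}-\frac{1+r}{36}\Big)b^2+O(b^4)\Big].
\label{c4}
\end{align}}

The derivation is in Appendix C. By Eq.~(\ref{c1}), for small $b\ne0$ no choice of temperature and chemical potential makes the OND an exact BED. The error is of high order and has a small coefficient, which is consistent with the close agreement seen in Ref.~\cite{bmi}.

The estimates (\ref{old}) are the limits of (\ref{c3}) and (\ref{c4}) at $b\to0$. The correction in (\ref{c4}) is positive for all $\nu$ and $r$, so the relative temperature shift grows away from the center. The data of Ref.~\cite{bmi} have this trend: $\Delta T/T$ rises from $0.048$ to $0.099$ at one coupling and from $0.763$ to $1.787$ at the other. We attempt no quantitative comparison at $M=11$.

\section{Fluctuations from eigenstate to eigenstate}

We deduce Theorem 1 from three properties of thermal averages, which are proved in the appendices.

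A {\it contour} is a piecewise linear path $\gamma:[0,1]\to\mathbb C$ from $0$ to $b$. It is {\it admissible} if its length $|\gamma|$ is at most $b_*$ and $|\mathrm{Im}\,b|\le\eta$. Put $X(\tau)=e^{\gamma(\tau)h}Xe^{-\gamma(\tau)h}$. A {\it word} $F$ is a product of equally many operators $a_s(\tau)$ and $a^\dag_{s'}(\tau')$ in which each level occurs an even number of times. The ordering $\mathcal T$ puts later times to the left, with a specified order at equal times. Define
\begin{equation}
Z(b)=\Tr\,e^{-bh},\qquad \bar Z=\E Z,\qquad
\langle F\rangle=\E\,\Tr(e^{-bh}\,\mathcal TF)/\bar Z .
\end{equation}
Let $G^M_x$ solve (\ref{sd}) on $\gamma$, with $\int dx$ replaced by $M^{-1}\sum_s$ and $\nu$ by $\nu_M$. Let $e_M$ be the corresponding energy. Let $\Wick(F)$ be the sum over pairings of each $a_s(\tau)$ with an $a_s^\dag(\tau')$ of the same level, each pair contributing $G^M_{x_s}(\tau,\tau')$.

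\begin{itemize}
\item[(P1)] Uniformly over admissible contours and words of a fixed length, $\bar Z\ne0$ and
\begin{equation}
\langle F\rangle=\Wick(F)+O(1/M),\qquad \bar Z'/\bar Z=-Me_M(b)+O(1).
\label{p1}
\end{equation}
Also $G^M\to G$, the functions $e_M$ are analytic and converge to $e$, and $e'<0$ for real $b$.
\item[(P2)] Uniformly in the same range of $b$, $\E|Z-\bar Z|^2\le C|\bar Z|^2/M$.
\item[(P3)] On real contours with $|\gamma|<b_*$,
\begin{equation}
G_x(\tau,\tau')=\int e^{-[\gamma(\tau)-\gamma(\tau')]\omega}\,\varrho_x^\pm(d\omega),
\label{p3}
\end{equation}
where the sign is that of $\tau-\tau'$. For $J>0$ the positive measures $\varrho_x^-$ and $\varrho_x^+$ have densities, equal to $A_xn_B$ and $A_x(1+n_B)$.
\end{itemize}

We also use the continuity theorem \cite{curtiss}. If the Laplace transforms of finite positive measures have a finite limit on an open interval containing zero, then the measures converge weakly to a measure with that transform.

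\subsection{Weight of the energy window}

Put $h_\alpha=E^\alpha/M$ and $\mathcal E=E/M$, and choose $b_M\to b$ with $Me_M(b_M)=\mathcal E$. Integrating the second relation in (\ref{p1}) gives
\begin{equation}
e^{it\mathcal E}\,\frac{\bar Z(b_M+it)}{\bar Z(b_M)}
=\exp\Big[\tfrac12Me_M'(b_M)t^2+O(M|t|^3+|t|)\Big].
\label{gauss}
\end{equation}
For a small fixed $t_0$ and $|t|\le t_0$, the modulus is at most $Ce^{-cMt^2}$.

The function $\psi(u)=(1-u^2/\ell^2)[\sin(t_0u/4)/u]^4$ is bounded, integrable, and nonpositive outside $[-\ell,\ell]$. Its Fourier transform $\hat\psi$ is supported in $[-t_0,t_0]$. We take $\ell$ so large that $\hat\psi(0)>0$. Then
\begin{equation}
\sum_\alpha e^{-b_Mh_\alpha}\psi(h_\alpha-\mathcal E)=\int\hat\psi(t)\,e^{it\mathcal E}Z(b_M+it)\,dt .
\label{fourier}
\end{equation}
By (\ref{gauss}), the mean of this sum is asymptotic to a positive constant times $\bar Z(b_M)/\sqrt M$. By (P2) and (\ref{gauss}), its standard deviation is $O(\bar Z(b_M)/M)$. Hence, with probability $1-O(1/M)$,
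\begin{equation}
\sum_{\alpha\in\mathcal W}e^{-b_Mh_\alpha}\ge c\,\bar Z(b_M)/\sqrt M .
\label{window}
\end{equation}
The same sum is at most $Z(b_M)$. Therefore $\ln|\mathcal W|=\ln\bar Z(b_M)+b_M\mathcal E+O(\ln M)$ with high probability, which identifies $M/b$ as the thermodynamic temperature.

\subsection{Transition strengths of one eigenstate}

Let $X_s$ be one of the three families $a_s$, $a_s^\dag$ and $D_s=a_s^{\dag p}a_s^p-p!\,n(x_s)^p$. To each eigenstate attach the positive measure
\begin{equation}
\pi_\alpha=\frac1M\sum_{s,\alpha'}f(x_s)\,|\langle\alpha'|X_s|\alpha\rangle|^2\,\delta_{h_{\alpha'}-h_\alpha}.
\end{equation}
Its Laplace transform $\int e^{-u\omega}d\pi_\alpha$ is the diagonal element $Y_{\alpha\alpha}(u)$ of
\[
Y(u)=\frac1M\sum_sf(x_s)\,e^{uh}X_s^\dag e^{-uh}X_s .
\]
Choose $u_0>0$ with $4u_0+|b|<b_*$. For $|u|\le u_0$, the operator $Y^\dag Y$ is ordered along the admissible contour $0\to u\to-u\to0\to b_M$. It is a double sum over levels. By (P1), the terms with different levels factorize up to $O(1/M)$, and the terms with equal levels contribute $O(1/M)$ in total. Thus
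\begin{equation}
\E\sum_\alpha e^{-b_Mh_\alpha}\big|Y_{\alpha\alpha}(u)-\langle Y(u)\rangle\big|^2
\le\bar Z\,\big(\langle Y^\dag Y\rangle-|\langle Y\rangle|^2\big)\le C\bar Z/M .
\label{var}
\end{equation}

By (P1) and (P3), $\langle Y(u)\rangle$ converges boundedly to the Laplace transform of a measure $\pi_*$. For $X_s=a_s^\dag$ this measure is $\int f\varrho_x^+dx$. For $X_s=a_s$ it is the reflection of $\int f\varrho_x^-dx$. For $X_s=D_s$, counting pairings gives the transform
\begin{equation}
\int_0^1dx\,f(x)\,(p!)^2\sum_{j=1}^p\binom pj^2n(x)^{2(p-j)}
\Big[\int e^{-u\omega}d\varrho_x^+\int e^{u\omega}d\varrho_x^-\Big]^j .
\label{auto}
\end{equation}
The term $j=0$ has been cancelled by the subtraction in $D_s$. In this last case $\pi_*$ is a mixture of convolutions of densities, so $\pi_*(\{0\})=0$.

Convergence of Laplace transforms to that of $\pi_*$ in $L^2[-u_0,u_0]$ implies weak convergence of the measures. Indeed, along subsequences the transforms converge almost everywhere, hence by convexity on the whole open interval, and the continuity theorem applies. Integrating (\ref{var}) over $u$ and using Chebyshev's inequality, we obtain, for every weak neighborhood $\mathcal U$ of $\pi_*$,
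\begin{equation}
\E\sum_{\alpha:\ \pi_\alpha\notin\,\mathcal U}e^{-b_Mh_\alpha}\le C_{\mathcal U}\,\bar Z/M .
\label{bad}
\end{equation}
The weights $e^{-b_Mh_\alpha}$ vary by a bounded factor within $\mathcal W$. Comparing (\ref{bad}) with (\ref{window}), the expected fraction of eigenstates in $\mathcal W$ with $\pi_\alpha\notin\mathcal U$ is $O(M^{-1/2})$. This proves (\ref{t2}).

\subsection{Occupation numbers}

Diagonal matrix elements are bounded by the zero-frequency weight of an autocorrelation function, a known principle (see Ref.~\cite{vikram}). For $X_s=D_s$ and $f=1$ it reads
\[
\frac1M\sum_s\langle\alpha|D_s|\alpha\rangle^2\le\pi_\alpha(\{0\}).
\]
The mass of a closed set is upper semicontinuous under weak convergence. Hence the measures with $\pi(\{0\})<\delta$ form a neighborhood of $\pi_*$, and (\ref{t1}) follows. Equation (\ref{t3}) follows from (\ref{t1}) with $p=1$ and a smaller $\delta$, by the Cauchy-Schwarz inequality and (\ref{defs}).

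For a prescribed level, pass to a subsequence with $x_s\to x$. Let $\psi_+(u)=[\sin(t_1u/4)/u]^4$ with $t_1=\min(t_0,1/\ell)$. This function is nonnegative, and bounded away from zero on $[-\ell,\ell]$. Average the measure $\sum_{\alpha'}|\langle\alpha'|D_s|\alpha\rangle|^2\delta_{h_{\alpha'}-h_\alpha}$ over $\xi$ and $\alpha$, with weights proportional to $e^{-b_Mh_\alpha}\psi_+(h_\alpha-\mathcal E)$.

As in (\ref{fourier}), the Laplace transform of this average is an integral of $\langle e^{uh}D_se^{-uh}D_s\rangle$ over the inverse temperatures $b_M+it$. By (\ref{gauss}), the normalized weight in $t$ has bounded total variation and concentrates at $t=0$. The limit is therefore the integrand of (\ref{auto}) with $f=1$, whose measure has no atom. So the weighted mean of $\langle\alpha|D_s|\alpha\rangle^2$ tends to zero. Together with (\ref{window}), this completes the proof of Theorem 1.

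\section{Conclusions}

For the bosonic TBRI model at finite filling, we have proved that typical individual eigenstates have thermal occupation numbers. Such an eigenstate obeys the Bose-Einstein law in the transferred energy, at the thermodynamic temperature. Its OND is that law folded with a spectral function, Eq.~(\ref{fold}). The interaction is needed because it removes all sharp lines from the spectral function. The dressed BED is an approximation with an error of order $J^2b^4$, and the relative temperature shift depends on the energy.

Several questions remain open. We have not estimated the constant $\eta$, and at fixed coupling the proof does not reach the edges of the spectrum. A vanishing fraction of exceptional eigenstates is not excluded. Finally, $V=J/\sqrt{2M}$ with any fixed $J>0$ is only a sufficient condition for thermalization in the stated energy range. We do not determine the threshold in $V$, or the size of the residual fluctuations studied numerically in Ref.~\cite{bmi}.

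\appendix

\section{Correlation functions at fixed particle number}

Here we prove (P1) and (P2). Gaussian integration by parts, also used for fermions in Ref.~\cite{he}, gives a hierarchy of linear equations for the correlation functions. We solve it by a contraction argument of Kirkwood-Salsburg type \cite{ruelle}. The fixed particle number is handled by an extra variable $y$.

Constants depend only on $\nu$ and $B$, except that the error in the formula for $\bar Z'/\bar Z$ may depend on $J$. The parameters $c_1,c_2,K,\eta$ are chosen in this order, and then $M$ is taken large.

\subsection{Solution of the limiting equations}

Fix a real $b_1$ with $|b_1|\le b_*$. Consider contours with $|\gamma|\le b_*$ and $|b-b_1|\le\eta$, so that $J^2|\gamma|^2\le\eta$. Define the free fugacity $z_0$ by
\[
\frac1M\sum_s\frac{\kappa_s}{1-\kappa_s}=\nu_M,\qquad \kappa_s=z_0e^{-b_1x_s}<1 .
\]
Since $\int_0^1dx/(e^{Bx}-1)$ diverges, there are constants with $0<c\le z_0e^{-b_1x}\le\kappa<1$ on $[0,1]$. Put $R=\kappa^{-1/3}$, require $e^\eta\le R$, and write $z=z_0y$.

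Let $\phi(y)=M^{-1}\sum_sn_B(x_s)$, and let $\phi_1$ be the same function at $b=b_1$. Then
\begin{equation}
\nu_M-\phi_1(y)=(1-y)Q(y),\qquad Q(y)=\frac1M\sum_s\frac{\kappa_s}{(1-\kappa_s)(1-\kappa_sy)} .
\end{equation}
For $|y|<R^2$ the function $g_x$ is analytic in $y$, and $\mathrm{Re}\,Q\ge\nu_M/2$. Use the norm $\|\sum_qf_qy^q\|=\sum_q|f_q|R^q$. In this norm $g_x$, $1/Q$, $(\phi-\phi_1)/\eta$ and their $y$-derivatives are bounded.

Write $G_x=g_x+G_x^{int}$, and let $\mathcal I_x$ be the double-integral term of (\ref{sd}). The equations become
\begin{equation}
G_x^{int}=\mathcal I_x,\qquad y=1-\big[\phi(y)-\phi_1(y)+\bar{\mathcal I}(0,0)\big]/Q(y).
\label{fix}
\end{equation}
Consider continuous $G^{int}$ with $\sup|G^{int}|\le1$, and $|y-1|\le\sqrt R-1$. On this set the right-hand sides differ from $(0,1)$ by $O(\eta)$ and have Lipschitz constants $O(\eta)$. There is therefore a unique fixed point, with $|y_*|\le\sqrt R$ and $|G|\le K_*$ for a constant $K_*$.

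The fixed point depends continuously on the contour. It is Lipschitz in $x$, so it also depends continuously on the distribution of the levels, and $G^M\to G$ uniformly. On the straight contour it is analytic in $b$ and $\lambda=b^2J^2$, regarded as independent variables.

Write $e=e_0(b,\lambda)-\frac12bJ^2I(b,\lambda)$, where $e_0=\int xn\,dx$ and $I$ is the $\tau$-integral in (\ref{defs}). At $\lambda=0$ the ideal gas has $\partial_be_0\le-c$ and $I\ge c$. These bounds persist for small $\lambda$. Since $|b|J^2\le\sqrt\eta\,J$, we get $e'\le-(c'-C\sqrt\eta)(1+J^2)$, which is negative for small $\eta$.

\subsection{Two exact identities}

Let $T_{ijkl}=a_i^\dag a_j^\dag a_ka_l$ and $O_{ijkl}=T_{ijkl}+T_{ijkl}^\dag$. The interaction in $h$ is $\hat v=\frac12JM^{-3/2}\sum\xi_{ijkl}O_{ijkl}$. Therefore
\begin{equation}
\E\,\hat v\otimes\hat v=\frac{J^2}{2M^3}\sum_{ijkl}T_{ijkl}\otimes O_{ijkl},\qquad
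\E\,[a_s,\hat v]\otimes\hat v=\frac{J^2}{M^3}\sum_{ijl}a_i^\dag a_ja_l\otimes O_{sijl}.
\label{cov}
\end{equation}
Let $[F]_n=\E\,\Tr_n(e^{-bh}\mathcal TF)$, where the trace is over $n$ particles and vanishes for $n<0$. We now treat $y$ as a symbol, and define on {\it monomials} $y^qF$ the linear functional
\[
[y^qF]=z_0^{-q}[F]_{N-q}.
\]

Let $a_s(\tau)F$ be a word, and put $\Psi_n(\tau)=e^{x_s\gamma(\tau)}[a_s(\tau)F]_n$. When $\tau$ crosses a factor $a_s^\dag(\tau')$ of $F$, the function $\Psi_n$ jumps by $e^{x_s\gamma(\tau')}[F_{\tau'}]_n$, where $F_{\tau'}$ is $F$ without that factor. Between jumps we use $[h,a_s]=-x_sa_s-[a_s,\hat v]$ and integrate by parts in $\xi$. By Duhamel's formula, a derivative $\partial_\xi$ inserts $-\int d\gamma(u')\,(\partial_\xi\hat v)(u')$. With (\ref{cov}) this gives
\begin{equation}
d\Psi_n(\tau)=e^{x_s\gamma(\tau)}\,d\gamma(\tau)\,\frac{J^2}{M^3}\sum_{ijl}\int d\gamma(u')\,
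\big[(a_i^\dag a_ja_l)(\tau)\,O_{sijl}(u')\,F\big]_n .
\label{ode}
\end{equation}
Cyclicity of the trace gives $\Psi_n(0)=e^{-bx_s}\Psi_{n-1}(1)$. Iterating this relation down to $\Psi_{-1}=0$ produces the geometric series for $n_B(x_s)$ in powers of $y$. The result is
\begin{equation}
\begin{split}
[y^qa_s(\tau)F]={}&\sum_{a_s^\dag(\tau')\in F}\big[y^qg_{x_s}(\tau,\tau')F_{\tau'}\big]\\
&+\frac{J^2}{M^3}\sum_{ijl}\iint d\gamma(u)\,d\gamma(u')\,
\big[y^qg_{x_s}(\tau,u)\,(a_i^\dag a_ja_l)(u)\,O_{sijl}(u')\,F\big].
\end{split}
\label{id1}
\end{equation}

Apply (\ref{id1}) to $M^{-1}\sum_s(a_s^\dag a_s)(0)$, which equals $\nu_M-q/M$ on $N-q$ particles. We get
\[
(\nu_M-q/M)[y^q]=[y^q(\phi_1+P)],
\]
where $P$ is $\phi-\phi_1$ plus the level average of the interaction term. For a power series $f(y)$ this says $[f(1-y)Q]=[fP]+M^{-1}[yf']$. Taking $f=y^{q-1}/Q$ gives the second identity,
\begin{equation}
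[y^q]=[y^{q-1}]-[y^{q-1}P/Q]-M^{-1}\big[y\,(y^{q-1}/Q)'\big],\qquad q\ge1 .
\label{id2}
\end{equation}

\subsection{Rough bounds}

Let $Z_n$ and $Z_n^0$ be the partition functions of $n$ interacting and free particles. For real $b$, any $J$, and $n\le3N$,
\begin{equation}
\E Z_n(b)^2\le e^{CJ^2b^2M}Z_n^0(b)^2 .
\label{zb}
\end{equation}
To see this, differentiate with respect to $J^2$ and integrate by parts. The squared thermal mean and the Duhamel two-point function of each $O$ are at most the thermal mean of $O^2$. The logarithmic derivative is therefore at most $b^2\|\sum O^2\|/2M^3$, and $\sum O^2\le4\sum TT^\dag\le4n^2(n+M)^2$.

Put $\mathcal Z=z_0^{-N}\prod_s(1-\kappa_s)^{-1}$. The ratio $z_0^{-q}Z^0_{N-q}(b_1)/\mathcal Z$ is the probability that independent geometric variables with parameters $\kappa_s$ sum to $N-q$. It is at most one. For $q=0$ it is of order $M^{-1/2}$ by the local central limit theorem, because the sum has mean $N$. We also have $|Z_n(b)|\le Z_n(\mathrm{Re}\,b)$ and, by convexity, $\bar Z(b_1)\ge Z_N^0(b_1)$. Hence
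\begin{equation}
z_0^{-q}\big(\E|Z_{N-q}(b)|^2\big)^{1/2}\le e^{C\eta M}\mathcal Z,\qquad
\bar Z(b_1)\ge cM^{-1/2}\mathcal Z,\qquad \mathcal Z\ge e^{-BN}.
\label{short}
\end{equation}

For a word $F$, let $2p_s$ be the number of its operators on level $s$, and call $m=\sum_sp_s$ its length. For $m\le N+3$ we claim
\begin{equation}
|[y^qF]|\le e^{CM}\prod_sp_s!\,.
\label{long}
\end{equation}
Expand $[F]_n$ in the Dyson series in $\hat v$ and average over $\xi$. Only even orders survive. All $a_s$ and $a_s^\dag$ have nonnegative matrix elements in the occupation basis. Free evolution multiplies each of them by a number of modulus at most $e^B$, and the free Gibbs factor is at most $e^{Bn}$. Therefore
\[
|[F]_n|\le e^{B(n+2m)}[F]_n^+,
\]
where $+$ refers to the model with $x_s=0$, coupling $e^{4B}J$, and $|d\gamma|$ in place of $d\gamma$.

In that model all correlation functions are nonnegative. By (\ref{ode}) and the jump condition, $[F]^+_n$ cannot decrease when an annihilator is moved to a later time. The same computation for $a_s^\dag$ shows that it cannot decrease when a creator is moved to an earlier time. Move all annihilators to $\tau=1$ and all creators to $\tau=0$. If level $s$ has $k_s$ annihilators and $k_s'$ creators, we find
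\[
[F]_n^+\le\Big\|\prod_sa_s^{k_s}\Big\|\,\Big\|\prod_sa_s^{k'_s}\Big\|\;\E Z^+_{n+m},
\]
with norms taken on $n+m$ particles. Since $\binom{j}{k}\le2^j$, the first norm is at most $(2^{n+m}\prod_sk_s!)^{1/2}$, and likewise the second. Finally $k_s!\,k'_s!\le(2p_s)!\le4^{p_s}(p_s!)^2$, and (\ref{zb}) gives $\E Z^+_{n+m}\le e^{CM}$. This proves (\ref{long}).

\subsection{Contraction}

Give each monomial of length $m\le N+3$ the weight
\[
w(y^qF)=R^qK^m\prod_sp_s!\,,\qquad K\ge2K_* .
\]
Call a monomial {\it inner} if $1\le m\le N$, or if $m=0$ and $1\le q\le c_1M$. Call the remaining monomials, other than $1$, {\it outer}. For an inner monomial $F$, let $\mathcal KF$ be the combination of monomials on the right of (\ref{id1}) if $m\ge1$, and of (\ref{id2}) if $m=0$. Thus $[F]=[\mathcal KF]$.

We bound the total weight of $\mathcal KF$, counting coefficients by their moduli. In (\ref{id1}) there are at most $2p_s$ contractions, each of weight at most $Cw(F)/Kp_s$. The interaction term raises $p_i$, $p_j$ and $p_l$ by one. Summed over $i,j,l$, this multiplies $\prod_sp_s!$ by exactly $(M+m)(M+m+1)(M+m+2)$. The ratio of the total weight to $w(F)$ is therefore at most
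\[
C/K+C\eta K^3\quad\text{for (\ref{id1})},\qquad
R^{-1}(1+C\eta K^4+Cc_1)\quad\text{for (\ref{id2})}.
\]
For small $c_1$, large $K$, and then small $\eta$, both are below a constant $\vartheta<1$. It follows that every linear functional $L$ with $\|L\|=\sup|L(F)|/w(F)<\infty$ satisfies
\begin{equation}
(1-\vartheta)\|L\|\le|L(1)|+\sup_{\rm outer}\frac{|L(F)|}{w(F)}+\sup_{\rm inner}\frac{|L(F-\mathcal KF)|}{w(F)} .
\label{stab}
\end{equation}

Put $c_2=(c_1\ln R)/8$, and assume for the moment that
\begin{equation}
|\bar Z(b)|\ge e^{-c_2M}\mathcal Z .
\label{hyp}
\end{equation}
Set $\Wick(y^qF)=y_*^q\,\Wick(F)$. We apply (\ref{stab}) to $L(F)=[F]/\bar Z-\Wick(F)$, which has finite norm and $L(1)=0$.

{\it Outer monomials.} Every monomial has $|\Wick(F)|\le R^{-q/2}2^{-m}w(F)$. If $m=0$ and $q>c_1M$, then (\ref{short}) and (\ref{hyp}) give $|[y^q]/\bar Z|\le R^{q/4}$ for small $\eta$. If $m>N$, then (\ref{long}) gives $|[F]/\bar Z|\le2^{-N}w(F)$ for large $K$. The outer term of (\ref{stab}) is thus exponentially small in $M$.

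{\it Inner monomials.} Only $\Wick(F-\mathcal KF)$ has to be estimated. Suppose that $i,j,l$ in (\ref{id1}) are distinct and do not occur in $a_sF$. Then
\[
\Wick\big((a_i^\dag a_ja_l)(u)\,O_{sijl}(u')\,F\big)
=G^M_{x_j}(u,u')\,G^M_{x_l}(u,u')\,G^M_{x_i}(u',u)\,\Wick\big(a_s(u')F\big).
\]
If this held for all triples, (\ref{sd}) would make the functional $\Wick$ satisfy (\ref{id1}) exactly. The other triples form a fraction at most $3(m+1)/M$, and each raises $\prod_sp_s!$ by a factor at most $(m+3)^3$. The error is therefore at most $C(m+3)^42^{-m}w(F)/M\le C'w(F)/M$.

In (\ref{id2}), the same counting shows that $\Wick(P)$ equals the square bracket of (\ref{fix}) up to $O(1/M)$. The last term of (\ref{id2}) is $O(qR^{q/2}/M)$. The error is again at most $Cw(F)/M$.

We conclude that $\|L\|\le C/M$, which is the first relation in (\ref{p1}). Integration by parts and (\ref{cov}) give
\[
\langle\hat v\rangle=-\frac{bJ^2}{2M^3}\sum_{ijkl}\int_0^1\langle O_{ijkl}(\tau)T_{ijkl}(0)\rangle\,d\tau .
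\]
Evaluating this by the Wick rule yields $\langle h\rangle=Me_M+O(1)$, the second relation.

It remains to remove assumption (\ref{hyp}). By (\ref{short}), it holds at $b_1$ even with $c_2/2$ in place of $c_2$. Move along the segment from $b_1$ to $b$. As long as (\ref{hyp}) holds, we have $|\bar Z'/\bar Z|\le CM(1+J^2b_*)$. The segment has length at most $\min(\eta,2b_*)$, so $\ln|\bar Z|$ changes by at most $3C\eta M<c_2M/2$. By continuity, (\ref{hyp}) holds on the whole segment. This proves (P1).

\subsection{Variance of the partition function}

As in the fermionic case \cite{ackk}, we bound the gradient with respect to the couplings. The Gaussian Poincar\'e inequality, $\mathrm{Var}\,Z\le\E|\nabla_\xi Z|^2$, gives
\begin{equation}
\E|Z-\bar Z|^2\le\frac{J^2|b|^2}{4M^3}\sum_{ijkl}\E\big|\Tr\,e^{-bh}O_{ijkl}\big|^2 .
\label{poin}
\end{equation}
Take two copies of the system with the same $\xi$, on complex conjugate contours, with symbols $y_1$ and $y_2$. Now $[F]$ is the mean of a product of two traces. Words conserve the particle number in each copy, and $q$, $m$, $p_s$ count both copies together.

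Identities (\ref{id1}) and (\ref{id2}) hold in each copy. Contractions stay within that copy, while $u'$ runs over both contours, which at most doubles the interaction term. The rough bounds apply to the product of the traces by the Cauchy-Schwarz inequality. Also $[1]=\E|Z|^2\ge e^{-2c_2M}\mathcal Z^2$ by (\ref{hyp}). Applying (\ref{stab}) to $L=[\,\cdot\,]/[1]$ therefore gives
\begin{equation}
|[F]|\le Cw(F)[1].
\label{two}
\end{equation}

Call a monomial {\it odd} if some level occurs an odd number of times in the first copy. In (\ref{id1}) these parities change only when $u'$ lies in the other copy. They then flip once for each of the indices $s,i,j,l$. For a given odd $F$ and a given $s$, at most $3M$ triples $(i,j,l)$ make all parities even. By (\ref{two}), those triples contribute at most $C(m+3)^3M^{-2}w(F)[1]$.

Now apply the contraction argument to the odd monomials alone, with $2K$ in place of $K$ and $\eta$ reduced if necessary. The extra factor $2^m$ in the weight absorbs $(m+3)^3$, and by (\ref{two}) it makes the outer term exponentially small. Thus $|[F]|\le C\,2^mw(F)[1]/M^2$ for odd $F$.

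In (\ref{poin}), all but at most $3M^2$ of the $M^4$ terms are odd. The sum is therefore at most $CM^2[1]$, and $\E|Z-\bar Z|^2\le(C/M)\,\E|Z|^2$. This implies (P2).

\section{Properties of the spectral function}

Here we prove (P3). The inverse temperature is real, with $|b|<b_*$. A bar denotes the integral over $x\in[0,1]$.

\subsection{Detailed balance}

At finite $M$, the functions $\langle e^{uh}a_se^{-uh}a_s^\dag\rangle$ and $\langle e^{uh}a_s^\dag e^{-uh}a_s\rangle$ are Laplace transforms of positive measures. Let $x_s\to x$. By (P1), they converge on the open interval $|u|+|b-u|<b_*$, which contains $0$ and $b$. The continuity theorem gives (\ref{p3}), with measures that have exponential moments.

The fugacity does not depend on the contour, since Appendix A, applied to the monomial $y$, gives $z=\lim\E Z_{N-1}/\E Z_N$. Equations (\ref{g}) and (\ref{sd}) imply $G_x(0,\tau')=zG_x(1,\tau')$. Hence
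\[
\varrho_x^-=ze^{-b\omega}\varrho_x^+ .
\]
Define $A_x=\varrho_x^+-\varrho_x^-$, a signed measure of total mass one. For $b\ne0$ put $\mu=(\ln z)/b$. Away from $\omega=\mu$ we have $\varrho_x^-=n_BA_x$ and $\varrho_x^+=(1+n_B)A_x$. It remains to show that $\varrho_x^+$ has a density.

\subsection{Dyson equation at complex frequency}

Let $\sigma$ be the image of $J^2\,\bar\varrho^+\otimes\bar\varrho^+\otimes\bar\varrho^-$ under the map $\omega_1+\omega_2-\omega_3$. Put $\Gamma=(1-ze^{-b\omega})\sigma$. For $\mathrm{Im}\,\zeta>0$ define
\[
\mathcal G_x(\zeta)=\int\frac{A_x(d\omega)}{\omega-\zeta},\qquad
S(\zeta)=\int\frac{\Gamma(d\omega)}{\omega-\zeta}.
\]
Suppose $b\ne0$. On the straight contour, $G_x$ and $\Sigma(\tau)=J^2\bar G(\tau)^2\bar G(-\tau)$ depend only on the time difference $\tau$. They become periodic after multiplication by $z^\tau$. Put $\zeta_k=\mu+2\pi ik/b$ and $\tilde G_{x,k}=b\int_0^1e^{b\zeta_k\tau}G_x(\tau)\,d\tau$, and define $\tilde\Sigma_k$ in the same way. Equation (\ref{sd}) becomes
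\begin{equation}
(x-\zeta_k-\tilde\Sigma_k)\,\tilde G_{x,k}=1,\qquad k\in\mathbb Z .
\label{mats}
\end{equation}
For $\mathrm{Im}\,\zeta_k>0$, Eq.~(\ref{p3}) gives $\tilde G_{x,k}=\mathcal G_x(\zeta_k)$ and $\tilde\Sigma_k=S(\zeta_k)$. The function $(x-\zeta-S)\mathcal G_x-1$ is analytic and bounded for $\mathrm{Im}\,\zeta>1$. Its zeros $\zeta_k$ violate the Blaschke condition, because $\sum1/k$ diverges. It therefore vanishes identically, and
\begin{equation}
\mathcal G_x(\zeta)=\frac1{x-\Omega(\zeta)},\qquad\Omega(\zeta)=\zeta+S(\zeta).
\label{dyson}
\end{equation}
The measures depend weakly continuously on $b$, by the continuity of $G$ in the contour. So (\ref{dyson}) also holds at $b=0$. In that case $1-ze^{-b\omega}$ has no zero, and the point $\mu$ is absent from the argument below.

Integrating (\ref{dyson}) over $x$ gives $|\mathrm{Im}\,\bar{\mathcal G}|\le\pi$. Thus $\bar A$ has a bounded density, and $\bar\varrho^\pm$ have densities except for a possible atom at $\mu$.

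\subsection{No atom at the chemical potential}

Let $q_x=\varrho_x^+(\{\mu\})=\varrho_x^-(\{\mu\})$. Then $\sigma(\{\mu\})=J^2\bar q^{\,3}$. Let $\zeta\to\mu$ vertically. Dominated convergence gives
\[
\mathcal G_x\to\tilde G_{x,0}-bq_x,\qquad S\to\tilde\Sigma_0-bJ^2\bar q^{\,3}.
\]
Comparing (\ref{dyson}) with (\ref{mats}) at $k=0$, we find
\[
q_x=J^2\bar q^{\,3}\,\tilde G_{x,0}\,(\tilde G_{x,0}-bq_x)\le Cb^2J^2\bar q^{\,3}.
\]
Since $\bar q\le\nu$, this gives $\bar q\le C\eta\,\bar q$. For small $\eta$ it follows that $\bar q=0$, and then $q_x=0$ for all $x$.

\subsection{Every level is broadened}

The densities of $\bar\varrho^+$ and $\bar\varrho^-$ are positive on the same set $\mathcal P$, up to null sets. The density of $\sigma$ is a convolution of these densities. It is lower semicontinuous, being an increasing limit of continuous convolutions of bounded truncations. The set $U$ on which it is positive is therefore open. It is nonempty because $J>0$.

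Near any point of $U$ other than $\mu$, the density of $\Gamma$ has a fixed sign and is bounded away from zero. Hence, locally and for small $\varepsilon>0$,
\begin{equation}
|\mathrm{Im}\,\Omega(\omega+i\varepsilon)|\ge c>0 .
\label{damp}
\end{equation}
The boundary value $\Omega(\omega+i0)$ is finite for almost every $\omega$. By (\ref{dyson}) and (\ref{damp}), $\mathrm{Im}\,\bar{\mathcal G}(\omega+i0)\ne0$ almost everywhere in $U$. So $U\subset\mathcal P$ up to a null set.

The definition of $\sigma$ now shows that its density is positive on $U+U-U$. Since $U-U$ contains an interval around zero, $U$ contains a fixed enlargement of itself. Therefore $U=\mathbb R$.

By (\ref{damp}), $|\mathcal G_x|\le1/|\mathrm{Im}\,\Omega|$ is locally bounded up to the real axis, away from $\mu$. So $A_x$ has a density there. Together with $q_x=0$, this proves (P3) and Eq.~(\ref{fold}).

\section{Corrections to the dressed distribution}

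\subsection{Occupation numbers}

At $b=0$ we have $n=n^{dres}=\nu$, so let $b\ne0$. Put $t=b(x-\mu)$, $\lambda=b^2J^2$ and $b\tilde\Sigma_k=\lambda s_k$. The variable $t$ stays in a fixed compact subset of $(0,\infty)$, and the $s_k$ are bounded. Inverting (\ref{mats}) gives
\begin{equation}
n(x)=\frac1{e^t-1}+\sum_k\frac{\lambda s_k}{(t-2\pi ik)(t-2\pi ik-\lambda s_k)} .
\label{sum}
\end{equation}
Hence $\Lambda(x)=\ln[1+1/n(x)]$ has the form $t+\lambda\Phi(t)$, where $\Phi$ is analytic and bounded in a fixed complex neighborhood of the range of $t$. In particular $|\Lambda''(x)|\le CJ^2b^4$.

For the dressed BED, the corresponding function $\Lambda^{dres}$ is linear with slope $b^{dres}$. The difference $n-n^{dres}$ is orthogonal to $1$ and $x$, so it has at least two zeros. Therefore
\begin{equation}
|\Lambda-\Lambda^{dres}|+|\Lambda'-b^{dres}|\le2\max|\Lambda''|\le CJ^2b^4 .
\label{interp}
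\end{equation}
This proves the uniform bound of Theorem 2.

Now let $b\to0$ at fixed $J$. Then $s_k=\chi/(t_\nu-2\pi ik)+O(b)$ uniformly in $k$, where $t_\nu=\ln(1+1/\nu)$. Sum (\ref{sum}) by partial fractions, using $\sum_k(t-2\pi ik)^{-1}=\frac12\coth\frac t2$. With $v=t-t_\nu$ one finds $\Phi=\Phi_0+O(b)$, where
\[
\Phi_0=-\chi\,\frac{(1+\nu)(e^v-1-v)+\nu(e^{-v}-1+v)}{v^2}
=-\chi\Big[\frac{1+2\nu}2+\frac v6+\frac{1+2\nu}{24}v^2+\dots\Big].
\]
On the band $v=O(b)$. Since $\chi J^2=r/6$, we obtain
\[
\Lambda'=b-\frac r{36}b^3+O(b^4),\qquad\Lambda''=-\frac{(1+2\nu)r}{72}b^4+O(b^5).
\]
The symmetry $(b,x)\to(-b,1-x)$ makes $b^{dres}$ and $d$ odd analytic functions of $b$. The first relation and (\ref{interp}) then give (\ref{c2}).

Next, $n-n^{dres}=-\chi(\Lambda-\Lambda^{dres})+O(b^5)$. The second relation fixes the quadratic part of this difference, and orthogonality to $1$ and $x$ fixes the rest. This gives (\ref{c1}).

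\subsection{Energy and temperature shifts}

The function $\Pi(\tau)=\bar G(\tau)\bar G(-\tau)$ equals $\chi$ at $\tau=0$ and $\tau=1$. By (\ref{p3}), to leading order $\Pi''$ is $2\chi b^2$ times the variance of $\bar A$ at $b=0$. The large-$\zeta$ expansion of (\ref{dyson}) shows that $A_x$ has mean $x$ and variance $\Gamma(\mathbb R)=\chi J^2$. The variance of $\bar A$ is thus $(1+2r)/12$, and
\[
\Pi=\chi\Big[1-\frac{1+2r}{12}\,b^2\,\tau(1-\tau)+o(b^2)\Big],\qquad
d(b)=\frac{\chi r}{12}\,b\Big[1-\frac{1+2r}{36}\,b^2+O(b^4)\Big].
\]

For the ideal gas, expanding the BED at fixed $\nu$ gives $t=t_\nu+b(x-\frac12)+(1+2\nu)b^2/24+O(b^4)$. Its energy lies below the center by
\[
\mathcal F(b)=\frac\nu2-\int_0^1x\,n_B(x)\,dx=\frac{\chi}{12}\,b\Big[1-\frac{1+\chi}{60}\,b^2+O(b^4)\Big].
\]
Put $b^0=M/T$. By the definitions of the two temperatures and by Theorem 1, in the limit
\[
\frac{E_c-E^\alpha}{M^2}=\mathcal F(b^0)=\mathcal F(b^{dres})+d(b).
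\]
Using (\ref{c2}), we find
\[
\frac{d(b)}{\mathcal F(b^{dres})}=r\Big[1+\Big(\frac{1+\chi}{60}-\frac{1+r}{36}\Big)b^2+O(b^4)\Big],
\]
which gives (\ref{c3}). Finally $b^0=(1+r)b+O(b^3)$, so
\[
1+\frac{\Delta T}T=\frac{b^0}{b^{dres}}
=\Big(1+\frac{d(b)}{\mathcal F(b^{dres})}\Big)\Big(1+\frac{1+\chi}{60}\,r(2+r)\,b^2\Big)+O(b^4).
\]
This is (\ref{c4}), and Theorem 2 is proved.

\end{document}
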